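\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Amn}{A_{m,n}}
\newcommand{\Bmn}{\mathcal{B}_{m,n}}
\newcommand{\Cmn}{\mathcal{C}_{m,n}}
\newcommand{\Umn}{\mathcal{U}_{m,n}}

\title[The critical window for $k$-XORSAT]
{The Critical Window for $k$-XORSAT, over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We study ``constrained'' random $k$-XORSAT, in which there are $m$ equations
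on $n$ variables, $k\ge3$ variables to an equation, and no variable is used
fewer than twice. Pittel and Sorkin showed that the satisfiability probability
tends to $1$ if $n-m\to\infty$ and to $0$ if $m-n\to\infty$.

We determine what happens in between. For every fixed value of $m-n$ we find the
limiting satisfiability probability and the limiting law of the nullity, which is
a Poisson mixture of the laws for uniformly random matrices. The results hold over
every finite field. For the unconstrained process, in which equations arrive one
at a time, we show that satisfiability is lost within a bounded number of steps
of the time when the equations of the 2-core come to outnumber its variables, and
we find the limit law of their difference at the moment of failure.
\end{abstract}

\maketitle

\section{Introduction}

Random $k$-XORSAT asks whether $Ax=b$ can be solved over $\F_2$, where $b$ is
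uniformly random and $A$ is a random $m\times n$ matrix with $k\ge3$ ones in each
row. In the \emph{unconstrained} model the rows are independent and uniform. In
the \emph{constrained} model of Dubois and Mandler~\cite{DM}, the matrix is
conditioned to have at least two ones in each column. The second model governs
the first, since it describes the 2-core.

The threshold was located in \cite{DM} for $k=3$, and for all $k$ by
Dietzfelbinger et al.~\cite{DGMMPR} and by Pittel and Sorkin~\cite{PS}. For the
constrained model with $\liminf m/n>2/k$, it is shown in \cite{PS} that an
instance is asymptotically almost surely (a.a.s.) satisfiable if $n-m\to\infty$,
and a.a.s.\ unsatisfiable if $m-n\to\infty$. This leaves open the window
$m-n=O(1)$, where the transition takes place. For general finite fields the
unconstrained threshold was found by Ayre, Coja-Oghlan, Gao and
M\"uller~\cite{ACGM}, to within $o(n)$ equations.

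We work in the generality of \cite{ACGM}. Fix $k\ge3$, a prime power $q$, and a
permutation-invariant distribution $\chi$ on $(\F_q^*)^k$. A \emph{free row} has
the entries of a sample $a=(a_1,\dots,a_k)$ from $\chi$ in $k$ distinct, uniformly
random columns, and zeros elsewhere. The constrained matrix $\Amn$ consists of $m$
independent free rows, conditioned on every column having at least two nonzero
entries. The vector $b\in\F_q^m$ is uniform and independent of the matrix. We
write $\nu(A)=\dim\ker A$.

We assume that the ratios $a_1/a_2$, for $a$ in the support of $\chi$, generate
$\F_q$ as a field. This is automatic for prime $q$. It costs nothing in questions
of rank, since dividing each row by a randomly chosen nonzero entry of that row
yields a matrix over the subfield generated.

Three parameters describe the answer. Put $f(x)=e^x-1-x$, and recall from
\cite{PS} that $\psi(x)=xf'(x)/f(x)$ increases from $2$ to $\infty$ on
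$(0,\infty)$. When $m/n\to c\in[1,\infty)$, set $\la=\psi^{-1}(kc)$ and
\begin{equation}\label{params}
 \rho=\frac{(k-1)\la}{e^\la-1},\qquad
 \mu=\sum_{\ell\ge2}\theta_\ell\,\frac{\rho^\ell}{2\ell}.
\end{equation}
Here $\theta_\ell$ is the probability that a product of $\ell$ independent copies
of $-a_1/a_2$ equals $1$. Claim~\ref{Phi} shows that $\rho<1$. Let $\e=1$ if
$a_1+\dots+a_k=0$ almost surely, and $\e=0$ otherwise. For $k$-XORSAT itself,
$\mu=-\frac12(\rho+\ln(1-\rho))$, and $\e=1$ exactly when $k$ is even.
Throughout, $Y$ is a $\Po(\mu)$ random variable.

Our first theorem says that the window has bounded width over every finite field.

\begin{theorem}\label{edges}
Let $k\ge3$ and let $m,n\to\infty$ with $m/n\to c\in[1,\infty)$.
\begin{enumerate}
\item[(i)] If $n-m\to\infty$ (so that $c=1$), then a.a.s.\ $\Amn$ has rank $m$
and $\Amn x=b$ is satisfiable.
\item[(ii)] If $m-n\to\infty$, then $\nu(\Amn)$ converges in distribution to
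$Y+\e$, and a.a.s.\ $\Amn x=b$ is unsatisfiable.
\end{enumerate}
\end{theorem}

Our main result resolves the window completely. With
$\Pi_j=\prod_{i=1}^j(1-q^{-i})$, define for integers $j,u$
\[
 P_q(j,u)=q^{-j(j+u)}\frac{\Pi_\infty}{\Pi_j\,\Pi_{j+u}}
 \quad\text{if } j\ge\max(0,-u),
\]
and $P_q(j,u)=0$ otherwise.

\begin{theorem}\label{main}
Let $k\ge3$, fix an integer $r$, and let $m=n+r\to\infty$, so that $c=1$ in
\eqref{params}. Then for every $d\ge0$,
\[
 \pr\bigl(\nu(\Amn)=d\bigr)\to\ex\,P_q(d-Y-\e,\;r+Y+\e),
\]
and the probability that $\Amn x=b$ is satisfiable tends to
\[
 \sigma(r):=\ex\sum_{j\ge0}q^{-(j+r+Y+\e)}\,P_q(j,\;r+Y+\e).
\]
\end{theorem}

In words, the rank of $\Amn$ behaves like that of a uniformly random matrix with
$m$ rows and $n-Y-\e$ columns. For instance, a square constrained 3-XORSAT
instance is satisfiable with limiting probability $0.58\ldots$, against
$0.61\ldots$ for a uniformly random square system.

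For $q=2$, our two theorems and \cite{PS} together give the satisfiability
probability as $\sigma(m-n)+o(1)$ whenever $\liminf m/n>2/k$. We obtain no rate of
convergence, so the explicit error bounds of \cite{PS} outside the window are not
superseded. Two further consequences are a hitting-time theorem for the
unconstrained model (Theorem~\ref{process}) and the limiting probability that a
square constrained 0--1 matrix is invertible over the reals
(Corollary~\ref{real}).

The proofs in \cite{DM,PS} rest on a moment of the number of solutions, and the
associated maximization problem grows with $q$. We solve no such problem. We show
that the support of the matrix satisfies Hall's condition with room to spare. A
weighted first-moment bound converts this into a statement about all subspaces of
the kernel at once (Lemma~\ref{classes}). From that statement we deduce first that
the rank deficiency is bounded in probability, and then that \emph{every} kernel
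vector outside an explicit small subspace is equidistributed. A new sparse row
then acts on the kernel just as a uniformly random row would.

\subsection*{Other related work}
The closest earlier result beyond \cite{PS} is that of Coja-Oghlan and
Rolvien~\cite{CR}. At fixed densities above the threshold they find the limit law
of the nullity of the 2-core, in which a Poisson variable accounts for kernel
vectors of bounded support. The case $c>1$ of Theorem~\ref{edges}(ii) overlaps
their work, and is included only because it needs no extra argument. Our subject
is the critical case $c=1$.

Goswami~\cite{Gos} used \cite{PS} to obtain a Gaussian scaling function for
unconstrained XORSAT, on the scale of $\sqrt n$ equations. The rank of general
sparse matrices is known up to $o(n)$ \cite{CEGHR}. The full rank criterion of
\cite{CGHLMR} requires a strict inequality which fails at $c=1$. Another proof of
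the threshold is given in \cite{CKKR}, and thresholds over finite rings are
studied in \cite{GM}.

Limit laws related to ours are known in other models. Cooper and Frieze~\cite{CF}
found a law combining Poisson many small dependencies with large ones for
incidence matrices of $r$-out hypergraphs. M\'esz\'aros~\cite{Mes} obtained
Cohen--Lenstra laws for random regular digraphs. Short cycles also govern the real
rank of sparse random graphs \cite{GKSS}.

Several of our tools are borrowed. The probability spaces are those of \cite{PS},
and Hall's condition is derived from the matching formula of Bordenave, Lelarge
and Salez~\cite{BLS}. Appending random rows and pinning random coordinates are
familiar from \cite{ACGM,CEGHR}. The comparison of a row with a single coordinate
in Section~\ref{sharper} is in the spirit of the swapping argument of Kahn,
Koml\'os and Szemer\'edi~\cite{KKS}.

\subsection*{Outline}
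Section~\ref{background} records three elementary facts, and
Section~\ref{spaces} relates the probability spaces we use.
Section~\ref{kernel} proves Theorem~\ref{edges} from two structural lemmas, which
are established in Section~\ref{structure}. Section~\ref{sharper} proves
Theorem~\ref{main}, and Section~\ref{unconstrained} treats the unconstrained
process.

\section{Proof background}\label{background}

\begin{remark}\label{sat}
Given an $m\times n$ matrix $A$, the system $Ax=b$ is satisfiable with
probability $q^{-(m-n+\nu(A))}$.
\end{remark}

\begin{proof}
The image of $A$ has $q^{n-\nu(A)}$ elements.
\end{proof}

\begin{remark}\label{dense}
For fixed $u$, as $N\to\infty$, the nullity of a uniformly random $(N+u)\times N$
matrix over $\F_q$ converges in distribution to the law $P_q(\cdot,u)$.
\end{remark}

\begin{proof}
By the classical count of matrices of given rank, the nullity equals $j$ with
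probability $q^{-j(j+u)}\Pi_{N+u}\Pi_N/(\Pi_j\Pi_{j+u}\Pi_{N-j})$. Now use
dominated convergence.
\end{proof}

Let $F_0=\F_q$ if $\e=1$, and $F_0=\{0\}$ otherwise. The space
$T=\{z\one\colon z\in F_0\}$ has dimension $\e$ and is annihilated by every free
row.

For a probability distribution $\pi$ on $\F_q$, put $\|\pi\|=\max_z\pi(z)$ and
\[
 p(\pi)=\pr(a_1X_1+\dots+a_kX_k=0),
\]
where $a\sim\chi$ and $X_1,\dots,X_k\sim\pi$ are independent. Let $\pi_x$ denote
the empirical distribution of the coordinates of $x\in\F_q^n$. A free row
annihilates $x$ with probability $p(\pi_x)+O(1/n)$, uniformly in $x$.

\begin{remark}\label{rigid}
We have $p(\pi)\le\|\pi\|$, with equality only if $\pi$ is uniform or is a point
mass at an element of $F_0$.
\end{remark}

\begin{proof}
Conditioning on $a$ and $X_2,\dots,X_k$ gives the inequality. Suppose equality
holds, and let $\Sigma$ be the support of $\pi$. Then for each $a$ in the support
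of $\chi$, the set $-a_1^{-1}(a_2\Sigma+\dots+a_k\Sigma)$ consists of maximizers
of $\pi$. This set has at least $|\Sigma|$ elements. Hence $\pi$ is uniform on
$\Sigma$, and $|a_2\Sigma+a_3\Sigma|=|\Sigma|$.

Let $\Sigma_0$ be a translate of $\Sigma$ containing $0$. The set
$a_2\Sigma_0+a_3\Sigma_0$ contains both summands and has the same size, so it
equals both. Thus $\Sigma_0$ is an additive group invariant under multiplication
by $a_2/a_3$. The elements $z$ with $z\Sigma_0\subseteq\Sigma_0$ form a subfield,
which by our assumption on $\chi$ is $\F_q$. So $\Sigma_0$ is $\{0\}$ or $\F_q$.
Finally, a point mass outside $F_0$ has $p(\pi)=\pr(\sum_j a_j=0)<1$.
\end{proof}

\section{Probability spaces}\label{spaces}

From now on $m/n\to c\in[1,\infty)$. Constants may depend on $k,q,\chi,c$ and on
the parameters displayed, but not on the particular sequence of pairs $(m,n)$.

A \emph{pattern} is an array $(v_{ij})\in[n]^{m\times k}$. We say that
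\emph{slot} $(i,j)$ holds column $v_{ij}$, and there are $L=km$ slots. The
\emph{degree} $d_v$ of column $v$ is the number of slots holding it. Let $\Umn$
be the set of all patterns and $\Cmn$ the set of those with all degrees at least
$2$. Let $\Bmn\subseteq\Cmn$ consist of the \emph{simple} ones, in which no row
holds a column twice. We obtain $\Amn$ from a uniform element of $\Bmn$ and
independent vectors $(a_{i1},\dots,a_{ik})\sim\chi$, by putting $a_{ij}$ in
position $(i,v_{ij})$.

A pattern defines a bipartite multigraph $G$ on the rows and columns, with an edge
for each slot. For a set $U$ of columns, let $\Gamma(U)$ be the set of rows
meeting $U$, and let $d(U)=\sum_{v\in U}d_v$.

We use two facts from \cite[Section 3]{PS}. First, $|\Bmn|/|\Cmn|$ is bounded away
from $0$. Second, the degrees of a uniform element of $\Cmn$ are distributed as
independent Poisson variables of parameter $\psi^{-1}(km/n)$, each conditioned to
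be at least $2$, and jointly conditioned on their sum being $L$. This last event
has probability $\Theta(n^{-1/2})$.

Any one degree sequence with all terms within $1$ of $km/n$ accounts for
$L!\,e^{-O(n)}$ patterns. Hence
\begin{equation}\label{cost}
 |\Bmn|\ge e^{-Cn}|\Umn|
\end{equation}
for a constant $C$ and all large $n$.

Let $Z$ have generating function $D(z)=f(\la z)/f(\la)$, so that $D'(1)=kc$. Let
$n_d$ be the number of columns of degree $d$. Call a sequence of degree sequences
\emph{typical} if $n_d/n\to\pr(Z=d)$ for every $d$, and
$\sum_v2^{d_v}\le(D(2)+1)n$. Before conditioning on the sum, Chebyshev's
inequality bounds the probability of a deviation $n^{0.9}$ in any one of these
statistics by $O(n^{-0.8})$. So the degrees of $\Amn$ are a.a.s.\ typical, and we
may condition on a typical sequence.

Given the degrees, a uniform element of $\Cmn$ is the bipartite
\emph{configuration model}: a uniform matching of the $L$ slots to the $L$ copies
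of columns. The following properties of this model, for typical degrees, are
standard first- and second-moment and factorial-moment calculations (see for
example \cite{vdH}).
\begin{enumerate}
\item[(C1)] The number of \emph{repeats}, that is, pairs of slots in one row
holding the same column, has a Poisson limit. So the pattern is simple with
probability bounded away from $0$, and a.a.s.\ statements transfer to $\Amn$.
\item[(C2)] For fixed $K$, a.a.s.\ no subgraph of $G$ with at most $K$ edges has
more edges than vertices.
\item[(C3)] $G$ converges locally, in probability, to the unimodular two-type
Galton--Watson tree with row degree $k$ and column degree $Z$.
\end{enumerate}
In that tree, a slot holds a column of degree $2$ with probability
$2\pr(Z=2)/(kc)=\la/(e^\la-1)=\rho/(k-1)$.

\begin{lemma}\label{append}
Fix $t\ge1$. Append $t$ independent free rows to $A_{m-t,n}$ and permute all the
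rows at random. The result is within $o(1)$ of $\Amn$ in total variation.
\end{lemma}

\begin{proof}
By induction it is enough to treat $t=1$. The construction produces a given
pattern in $\Bmn$ with probability proportional to the fraction $X$ of its rows
that hold no column of degree $2$. By (C3), under the uniform law $X$ converges in
probability to $(1-\la/(e^\la-1))^k>0$. As $0\le X\le1$, the density $X/\ex X$
tends to $1$ in $L^1$.
\end{proof}

\section{Subspaces of the kernel, and the width of the window}\label{kernel}

This section proves Theorem~\ref{edges}. We write $A=\Amn$, and call a row
\emph{redundant} if it lies in the span of the other rows. The proofs of the next
two lemmas are deferred to Section~\ref{structure}.

\begin{lemma}\label{light}
There is $\delta_0>0$ with the following property. Let $S=S(A)$ be the span of
the kernel vectors with at most $\delta_0n$ nonzero coordinates. Then $\dim S$
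converges in distribution to $Y$, and the size of the support of $S$ is bounded in
probability.
\end{lemma}

\begin{lemma}\label{hall}
\textup{(a)} For every $\delta\in(0,\frac12)$ there is $\eta>0$ such that a.a.s.\
\[
 |\Gamma(U)|\ge|U|+\eta n
 \quad\text{for all $U$ with }\delta n\le|U|\le(1-\delta)n.
\]
\textup{(b)} There is $\beta_0>0$ such that a.a.s.\ either the rows of $A$ are
independent, or at least $\beta_0n$ slots lie in redundant rows and hold columns
of degree at least $3$.
\end{lemma}

By Lemma~\ref{light}, a.a.s.\ $\dim(S+T)=\dim S+\e$. Also,
\begin{equation}\label{nonconstant}
 \pi_x(z)\le1-\delta_0
 \quad\text{for all } x\in\ker A\setminus(S+T)\text{ and } z\in F_0,
\end{equation}
since otherwise $x-z\one\in S$.

\begin{definition}
Let $W$ be a subspace of $\F_q^n$. Columns $v$ and $v'$ belong to the same
\emph{$W$-class} if $x_v=x_{v'}$ for all $x\in W$.
\end{definition}

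The next lemma is the heart of the paper.

\begin{lemma}\label{classes}
For every $\delta>0$ there is $J$ such that a.a.s., for every subspace
$W\subseteq\ker A$ with $\dim W\ge J+\dim S$, all $W$-classes have fewer than
$\delta n$ elements.
\end{lemma}

\begin{proof}
We may assume $\delta<\min(\delta_0,\frac12)$. Passing to a subspace only merges
classes, so it suffices to consider $W$ with $\dim W=J$ and $W\cap S=0$. We choose
$J$ at the end.

For a map $g\colon[n]\to\F_q^J$, let $\pi_g$ be its empirical distribution, and
put $h_g(v)=-\ln\pi_g(g(v))$. Call $g$ \emph{admissible} if
$\sum_ja_{ij}g(v_{ij})=0$ for every row $i$. A basis of $W$ defines an admissible
map whose nonempty fibers are the $W$-classes. Consider
\[
 Q=\sum_{g\text{ admissible}}
 \exp\Bigl(\sum_{i=1}^m\max_jh_g(v_{ij})-\sum_{v=1}^nh_g(v)\Bigr).
\]

First let the pattern be uniform on $\Umn$, so that the $v_{ij}$ are independent.
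Fix $g$ and a slot $(i,j)$. Given the coefficients and the other slots of row $i$,
the equation of that row holds for exactly one value $y$ of $g(v_{ij})$. This
value has probability $\pi_g(y)$, and when it occurs $e^{h_g(v_{ij})}=1/\pi_g(y)$.
Bounding the maximum of the $e^{h_g(v_{ij})}$ by their sum, we get
\[
 \ex\Bigl[\one\{\textstyle\sum_ja_{ij}g(v_{ij})=0\}\,
 e^{\max_jh_g(v_{ij})}\Bigr]\le k .
\]
Moreover $e^{-\sum_vh_g(v)}=\prod_v\pi_g(g(v))$, and these products sum to at most
$1$ over the maps with a given empirical distribution. Therefore
$\ex Q\le k^m(n+1)^{q^J}$. By \eqref{cost} and Markov's inequality, in the
constrained model a.a.s.\ $Q\le e^{C_1n}$, where \emph{$C_1$ does not depend on
$J$}.

Let $U_t=\{v\colon h_g(v)>t\}$. Row $i$ lies in $\Gamma(U_t)$ exactly when
$\max_jh_g(v_{ij})>t$. So a.a.s.\ every admissible $g$ satisfies
\begin{equation}\label{layers}
 \int_0^\infty\bigl(|\Gamma(U_t)|-|U_t|\bigr)\,dt\le C_1n .
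\end{equation}

We next bound the negative part of this integral. For any fixed
$\xi\in(0,\frac12)$, Lemma~\ref{hall}(a) and the monotonicity of $\Gamma$ show
that a.a.s.\ $|\Gamma(U)|\ge|U|-\xi n$ for \emph{all} $U$. Also
$|U_t|\le q^Je^{-t}n$. Thus the integrand is at least $-n\min(\xi,q^Je^{-t})$.
Taking $\xi$ small in terms of $J$, the negative part contributes at most $n$ in
absolute value. With $\eta=\eta(\delta)$ from Lemma~\ref{hall}(a), it follows that
the set of $t$ with $\delta n\le|U_t|\le(1-\delta)n$ has measure at most
$(C_1+1)/\eta$.

Suppose now that some $W$-class has at least $\delta n$ elements. Then
$|U_t|\le(1-\delta)n$ for all $t\ge\ln(1/\delta)$. Since $U_t$ shrinks as $t$
grows,
\[
 |U_{t_0}|<\delta n,\qquad\text{where } t_0=\ln(1/\delta)+(C_1+1)/\eta+1 .
\]
Each class outside $U_{t_0}$ has at least $e^{-t_0}n$ elements, so there are at
most $e^{t_0}$ such classes. The number $t_0$ does not depend on $J$, and we take
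$J>e^{t_0}$. Then some nonzero $x\in W$ vanishes on all these classes. It has
fewer than $\delta_0n$ nonzero coordinates, so $x\in W\cap S$, a contradiction.
\end{proof}

\begin{corollary}\label{tight}
For every $\xi>0$ there is $K\ge1$ such that
\[
 \limsup\pr\bigl(\nu(A)\ge K\text{ and the rows of $A$ are dependent}\bigr)
 \le\xi .
\]
\end{corollary}

\begin{proof}
Fix $\delta>0$. Let $\mathcal G$ be the event that all $(\ker A)$-classes have
fewer than $\delta n$ elements. Let $\mathcal E_{ij}$ be the event that
$\mathcal G$ holds, row $i$ is redundant, and $v_{ij}$ has degree at least $3$.

Condition on all coefficients and on all slots other than $(i,j)$. This determines
the matrix $B$ obtained by deleting row $i$. Suppose that $\mathcal E_{ij}$ is
still possible. Then the other slots already hold every column twice, so $v_{ij}$
is uniform on the $n-k+1$ columns not otherwise used in row $i$. Also all
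$(\ker B)$-classes have fewer than $\delta n$ elements, because $\ker A=\ker B$ on
$\mathcal E_{ij}$. Row $i$ is redundant only if
\[
 a_{ij}x_{v_{ij}}=-\sum_{j'\ne j}a_{ij'}x_{v_{ij'}}
 \quad\text{for all }x\in\ker B,
\]
which confines $v_{ij}$ to a single $(\ker B)$-class. Hence
$\pr(\mathcal E_{ij})\le\delta n/(n-k+1)$.

Summing over slots and using Lemma~\ref{hall}(b), the probability that
$\mathcal G$ holds and the rows are dependent is at most
$kc\delta/\beta_0+o(1)$. By Lemmas~\ref{light} and~\ref{classes}, the probability
that $\nu(A)\ge K$ and $\mathcal G$ fails is at most $\pr(Y>K-J)+o(1)$. Choose
$\delta$ small and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
Part (i) follows from Corollary~\ref{tight}, since $\nu(A)\ge n-m\to\infty$.

For (ii), unsatisfiability follows from Remark~\ref{sat}. Fix $\xi>0$, take $K$
from Corollary~\ref{tight}, and fix $t\ge1$. By Lemma~\ref{append} we may suppose
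that $A$ consists of $A'=A_{m-t,n}$ and $t$ free rows. Eventually $m-t>n$, so the
rows of $A'$ are dependent. Hence $\nu(A')<K$ with probability at least
$1-\xi-o(1)$.

By Lemma~\ref{light}, the free rows a.a.s.\ avoid the support of $S(A')$, and so
annihilate $S(A')+T$. By \eqref{nonconstant}, Remark~\ref{rigid} and compactness,
there is $\kappa>0$ such that a free row annihilates any other given vector of
$\ker A'$ with probability at most $1-\kappa$, for large $n$. Therefore
\[
 \pr\bigl(\ker A\ne S(A')+T\bigr)\le\xi+q^K(1-\kappa)^t+o(1).
\]
The right side can be made arbitrarily small, and Lemma~\ref{light} completes the
proof.
\end{proof}

\section{Analysis of the pattern, to prove Lemmas~\ref{light} and~\ref{hall}}
\label{structure}

Throughout this section the degrees are fixed and typical, and first moments are
computed in the configuration model. We begin with the only calculus we need. For
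$s,y\in[0,1]$ let
\[
 \Phi_s(y)=D\bigl(s-s^{k+1}y^{k-1}\bigr)
 -c\,s^k\bigl(1-ky^{k-1}+(k-1)y^k\bigr).
\]
Here $\Phi_1$ is the function appearing in the rank formula of \cite{CEGHR}.

\begin{claim}\label{Phi}
We have $\rho<1$, and $\max_y\Phi_s(y)\le o(1-s)$ as $s\uparrow1$.
\end{claim}

\begin{proof}
We have $\Phi_1(0)=1-c\le0$ and $\Phi_1(1)=0$. Since
$D'(z)=kc(e^{\la z}-1)/(e^\la-1)$,
\[
 \Phi_1'(y)=ck(k-1)y^{k-2}\Lambda(y),\qquad
 \Lambda(y)=\frac{1-e^{-\la y^{k-1}}}{1-e^{-\la}}-y .
\]
Note that $\Lambda(0)=\Lambda(1)=0$, $\Lambda'(0)=-1$ and $\Lambda'(1)=\rho-1$.
On $(0,1)$, $\Lambda''$ has the sign of $k-2-\la(k-1)y^{k-1}$, so it vanishes at
most once. By Rolle's theorem $\Lambda$ has at most one zero in $(0,1)$, and if it
has one then $\Lambda'(1)\ne0$.

Now $\Lambda$ is negative near $0$. It must be positive somewhere, because
$\Phi_1(0)\le\Phi_1(1)$. So it changes sign exactly once, from negative to
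positive. This gives $\rho<1$, and $\Phi_1<0$ on $(0,1)$.

At $s=1$ the derivative $\partial_s\Phi_s(y)$ vanishes both for $y=0$, as
$D'(1)=kc$, and for $y=1$, as $D'(0)=0$. Given $\xi>0$, continuity therefore gives
a neighborhood of $\{0,1\}$ on which $\Phi_s\le\Phi_1+\xi(1-s)\le\xi(1-s)$ for $s$
near $1$. Outside this neighborhood $\Phi_s<0$ for $s$ near $1$.
\end{proof}

A set $U$ of columns \emph{splits} a row if the row meets both $U$ and its
complement.

\begin{claim}\label{split}
For every $\delta>0$ there is $\beta>0$ such that a.a.s.\ every $U$ with
$\delta n\le|U|\le(1-\delta)n$ splits at least $\beta n$ rows.
\end{claim}

\begin{proof}
Write $d(U)=xL$. All degrees are at least $2$, so $x$ is bounded away from $0$ and
$1$ in terms of $\delta$. Let $H(x)=-x\ln x-(1-x)\ln(1-x)$. For $z>0$ and $d\ge2$
we have $1+z^d\le(1+z^2)^{d/2}$. Taking $z^2=x/(1-x)$, the number of sets with
$d(U)=xL$ is at most
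\[
 z^{-xL}\prod_v(1+z^{d_v})\le z^{-xL}(1+z^2)^{L/2}=e^{LH(x)/2}.
\]

The slots holding a given $U$ form a uniformly random $xL$-subset of all slots.
There are at least $e^{LH(x)}/(L+1)$ such subsets. To specify one that splits
fewer than $\beta n$ rows, choose the split rows and the slots used in them, and
then the $xm-O(\beta n)$ rows used in full. This can be done in at most
$e^{mH(x)+\zeta n}$ ways, where $\zeta\to0$ as $\beta\to0$.

So for each of the at most $L$ values of $x$, the expected number of offending
sets is at most $(L+1)\exp\bigl(-(\tfrac k2-1)mH(x)+\zeta n\bigr)$. This is
exponentially small when $\beta$ is small.
\end{proof}

\begin{claim}\label{rows}
There is $\delta_1>0$ such that a.a.s., in every nonempty set of at most
$\delta_1m$ rows, some column occurs exactly once.
\end{claim}

\begin{proof}
A given set of $\ell$ rows is matched to a uniformly random set of $k\ell$ column
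copies. Take $w=(\ell/m)^{1/2}$. The probability that no column occurs exactly
once is at most
\[
 \binom L{k\ell}^{-1}w^{-k\ell}\prod_v\bigl((1+w)^{d_v}-d_vw\bigr)
 \le\Bigl(\frac\ell m\Bigr)^{k\ell/2}\exp\Bigl(w^2\sum_v2^{d_v}\Bigr).
\]
The expected number of offending $\ell$-sets is thus at most
$\bigl(C_2(\ell/m)^{k/2-1}\bigr)^\ell$ for a constant $C_2$. For small $\delta_1$
the sum over $1\le\ell\le\delta_1m$ tends to $0$.
\end{proof}

We use the following result of Bordenave, Lelarge and Salez
\cite[Theorem~3]{BLS}. Suppose that a sequence of finite bipartite graphs
converges locally to a unimodular two-type Galton--Watson tree, whose degree
distributions have finite means and generating functions $\phi_1,\phi_2$. Then the
proportion of type-1 vertices left uncovered by a maximum matching tends to
\begin{equation}\label{BLS}
 \max_{x\in[0,1]}\left\{\phi_1\Bigl(1-\frac{\phi_2'(x)}{\phi_2'(1)}\Bigr)
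 -\frac{\phi_1'(1)}{\phi_2'(1)}
 \bigl(1-\phi_2(x)-(1-x)\phi_2'(x)\bigr)\right\}.
\end{equation}
For random graphs converging locally in probability, the same holds in
probability, by passing to almost surely convergent subsequences.

\begin{proof}[Proof of Lemma~\ref{hall}]
(a) We delete a few vertices at random, in such a way that a nearly tight set $U$
would become a serious obstacle to matching the columns.

Let $s=1-\gamma$ with $\gamma>0$ small. Form $G_s$ by keeping each vertex of $G$,
row or column, independently with probability $s^{\text{degree}}$. About $nD(s)$
columns are kept. In the local limit, an edge leads to a kept row with probability
$s^k$, and to a kept column with probability $\alpha=sD'(s)/(kc)$. By (C3), $G_s$
converges locally to the two-type tree with column and row generating functions
\[
 \phi_1(x)=\frac{D\bigl(s(1-s^k+s^kx)\bigr)}{D(s)},\qquad
 \phi_2(x)=(1-\alpha+\alpha x)^k .
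\]
Here $\phi_1'(1)/\phi_2'(1)=cs^k/D(s)$. With $y=1-\alpha+\alpha x$, the expression
in braces in \eqref{BLS} equals $\Phi_s(y)/D(s)$. So a.a.s.\ a maximum matching of
$G_s$ leaves at most
\begin{equation}\label{exposed}
 n\bigl(\max_y\Phi_s(y)+o(1)\bigr)
\end{equation}
columns uncovered.

Take $\beta$ from Claim~\ref{split}. By Claim~\ref{Phi} we may fix $\gamma$ so
small that $\max_y\Phi_s(y)+k^2c\gamma^2/2\le\beta\gamma/4$. Put
$\eta=\beta\gamma/2$.

Suppose that $G$ satisfies Claim~\ref{split} but has a set $U$ violating (a), and
select such a $U$ before the deletions. The number $k|\Gamma(U)|-d(U)$ counts the
slots in rows of $\Gamma(U)$ that hold columns outside $U$, so it is at least
$\beta n$. The number of kept columns in $U$, minus the number of kept rows in
$\Gamma(U)$, therefore has mean
\begin{align*}
 \sum_{v\in U}s^{d_v}-s^k|\Gamma(U)|
 &\ge|U|-|\Gamma(U)|+\gamma\bigl(k|\Gamma(U)|-d(U)\bigr)-\tfrac12k^2\gamma^2m\\
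 &\ge n\bigl(\max_y\Phi_s(y)+\beta\gamma/4-o(1)\bigr),
\end{align*}
and variance $O(n)$. This difference is a lower bound on the number of columns
left uncovered by any matching of $G_s$. Comparing with \eqref{exposed}, such
graphs $G$ have probability $o(1)$.

(b) Let $R$ be the set of rows in a nontrivial linear dependency. They are all
redundant. No column occurs exactly once in $R$, so $|R|>\delta_1m$ by
Claim~\ref{rows}. Let $R'$ be the set of rows of $R$ holding a column of degree at
least $3$. It suffices to bound $|R'|$ below by a constant times $n$, and we are
done if $|R'|\ge|R|/2$.

Otherwise let $U$ be the set of columns of degree $2$ occurring in $R$. Then
$k\delta_1m/4\le|U|\le n_2$, and $n_2/n\to\pr(Z=2)<1$. By Claim~\ref{split}, $U$
splits at least $\beta n$ rows, for a constant $\beta>0$. These rows all lie in
$R'$, since $\Gamma(U)\subseteq R$ and the rows of $R\setminus R'$ hold only
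columns of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{light}]
Call a nonempty set $U$ of columns a \emph{stopping set} if no row has exactly one
slot holding a column of $U$. The support of a nonzero kernel vector is a stopping
set. For $z,w\in(0,1]$, the expected number of stopping sets with $d(U)=\ell$ is
at most
\[
 \frac{\prod_v(1+z^{d_v})}{z^\ell}\cdot
 \frac{\bigl((1+w)^k-kw\bigr)^m}{w^\ell\binom L\ell}
 \le\frac{\exp\bigl(n_2z^2+nz^3+m\binom k2w^2+2^kmw^3\bigr)\,\ell!}
 {(zw)^\ell(L-\ell)^\ell}.
\]
For $\ell/n$ small take $z^2=\ell/(2n_2)$ and $w^2=\ell/((k-1)L)$. Using
$\ell!\le3\sqrt\ell\,(\ell/e)^\ell$, the bound becomes
\[
 3\sqrt\ell\,\Bigl(\frac{2(k-1)n_2}L\Bigr)^{\ell/2}
 \exp\Bigl(O\bigl(\ell\sqrt{\ell/n}\,\bigr)\Bigr).
\]
Now $2(k-1)n_2/L\to\rho<1$. So there are $\delta_2>0$ and $\rho_1<1$ such that,
for large $n$, the bound is at most $3\sqrt\ell\,\rho_1^\ell$ for all
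$\ell\le\delta_2n$. Since $d(U)^2\le|U|\sum_vd_v^2$, we can choose $\delta_0$ so
that $|U|\le\delta_0n$ implies $d(U)\le\delta_2n$. Consequently, by taking $K$
large, we can ensure with probability as close to $1$ as we wish that every
stopping set with $|U|\le\delta_0n$ has $d(U)\le2K$.

For $\ell\ge2$, an \emph{$\ell$-ring} is a cycle of $G$ through $\ell$ rows and
$\ell$ columns, all of these columns having degree $2$. If $U$ is a stopping set,
the edges at $U$ form a subgraph of minimum degree at least $2$. When
$d(U)\le2K$ and the pattern is simple, (C2) forces this subgraph to be a disjoint
union of rings. By (C2) also, distinct rings with at most $K$ columns each are
disjoint.

Solving the equations around a ring shows that the kernel vectors supported on it
form a space of dimension $1$ or $0$, according as the product of the $\ell$
negated coefficient ratios is $1$ or not. In the first case, which has probability
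$\theta_\ell$, call the ring \emph{singular}. Thus, apart from an event of
arbitrarily small probability, $S$ has a basis consisting of one vector for each
singular ring with at most $K$ columns.

Writing $(x)_\ell$ for the falling factorial, the expected number of singular
$\ell$-rings is
\[
 \theta_\ell\,\frac{(n_2)_\ell\,(m)_\ell\,\bigl(2k(k-1)\bigr)^\ell}
 {2\ell\,(L)_{2\ell}}\to\theta_\ell\frac{\rho^\ell}{2\ell}.
\]
Consider the joint factorial moments of these counts, for $2\le\ell\le K$, and of
the number of repeats. Vertex-disjoint families contribute the product of the
limiting means. Overlapping families have more edges than vertices and contribute
$o(1)$. So the counts converge jointly to independent Poisson variables, and
conditioning on simplicity leaves the limit law of the ring counts unchanged.
Letting $K\to\infty$ gives both assertions.
\end{proof}

\section{Inside the window}\label{sharper}

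In this section $c=1$. To prove Theorem~\ref{main} we must exclude even a single
biased kernel vector outside $S+T$. The following deterministic lemma shows that
biased vectors are scarce enough for a union bound.

\begin{lemma}\label{count}
Let $\delta<1/q$, $K\ge1$, and let $V\subseteq\F_q^n$ be a subspace of dimension
$t$. Suppose that every subspace of $V$ of dimension at least $K$ vanishes
identically on fewer than $\delta n$ coordinates. Then
\[
 \sum_{x\in V}\bigl(\|\pi_x\|-\delta\bigr)^t\le q^K .
\]
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_t\in[n]$ independently and uniformly. Let $W_i$ consist of the
vectors of $V$ vanishing at $v_1,\dots,v_i$, with $W_0=V$. For $x\in V$ fix a most
frequent coordinate value $z(x)$. Say that step $i$ is \emph{good for $x$} if
$x_{v_i}=z(x)$, and either $\dim W_{i-1}<K$ or $W_i\ne W_{i-1}$.

Given the earlier steps, step $i$ is good for $x$ with probability at least
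$\|\pi_x\|-\delta$. So the sum is at most the expected number of $x$ for which all
$t$ steps are good. If there is such an $x$, then $\dim W_t<K$. In that case at
most $q\,|W_t|\le q^K$ vectors of $V$ are constant on $v_1,\dots,v_t$.
\end{proof}

\begin{lemma}\label{balanced}
Fix $r\in\mathbb Z$ and $\eta>0$, and let $A=A_{n+r,n}$. Then a.a.s.\ every
$x\in\ker A\setminus(S+T)$ satisfies $|\pi_x(z)-1/q|<\eta$ for all $z\in\F_q$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of distributions $\pi$ on $\F_q$ such that
$\max_z|\pi(z)-1/q|\ge\eta$ and $\pi(z)\le1-\delta_0$ for all $z\in F_0$. By
\eqref{nonconstant}, it suffices to show that a.a.s.\ no $x\in\ker A$ has
$\pi_x\in\mathcal K$. By Remark~\ref{rigid} and compactness, there is
$\kappa\in(0,1)$ such that for large $n$ a free row annihilates any given $x$ with
$\pi_x\in\mathcal K$ with probability at most $(1-\kappa)\|\pi_x\|$. Put
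$\delta=\kappa/(2q)$, so that $\|\pi\|-\delta\ge(1-\kappa/2)\|\pi\|$ for all
$\pi$.

Fix $\xi>0$ and a large $t$. By Lemma~\ref{append} we may suppose that $A$
consists of $A'=A_{n-t,n}$ and $t+r$ free rows. Let $V=\ker A'$. By
Corollary~\ref{tight}, $\dim V=t$ with probability at least $1-\xi-o(1)$. By
Lemmas~\ref{light} and~\ref{classes}, there is $K=K(\delta,\xi)$, \emph{not
depending on $t$}, such that the other hypothesis of Lemma~\ref{count} holds with
probability at least $1-\xi-o(1)$.

Given such a matrix $A'$, the expected number of $x\in\ker A$ with
$\pi_x\in\mathcal K$ is at most
\[
 \sum_{x\in V}\bigl((1-\kappa)\|\pi_x\|\bigr)^{t+r}
 \le(1-\kappa)^r\,q^{|r|+K}\Bigl(\frac{1-\kappa}{1-\kappa/2}\Bigr)^t .
\]
Let $n\to\infty$, then $t\to\infty$, and finally $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\xi>0$ and a large $t$. Again let $A$ consist of $A'=A_{n-t,n}$ and $t+r$
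free rows. With probability at least $1-\xi-o(1)$ we have $\nu(A')=t$. Put
$Y'=\dim S(A')$, and write
\[
 \ker A'=\bigl(S(A')+T\bigr)\oplus V',\qquad\dim V'=t-Y'-\e .
\]
A.a.s.\ the free rows annihilate $S(A')+T$.

We claim that the linear form induced on $V'$ by a free row is asymptotically
uniform. Let $\omega$ be a nontrivial additive character of $\F_q$. The nontrivial
Fourier coefficients of the law of this form are indexed by the nonzero
$x\in V'$, and equal
\[
 \ex_{a\sim\chi}\prod_{j=1}^k\Bigl(\sum_{z\in\F_q}\pi_x(z)\,\omega(a_jz)\Bigr)
 +O(1/n).
\]
By Lemma~\ref{balanced} applied to $A'$, a.a.s.\ they are all $o(1)$. There are at
most $q^t$ of them, so the claim follows.

Hence, up to an error $\xi+o(1)$ in total variation, $\nu(A)$ is $Y'+\e$ plus the
nullity of a uniformly random $(t+r)\times(t-Y'-\e)$ matrix. As $n\to\infty$, $Y'$
converges in distribution to $Y$. Letting $t\to\infty$ and $\xi\to0$,
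Remark~\ref{dense} with $u=r+Y+\e$ gives the limit law of $\nu(A)$. The formula
for $\sigma(r)$ follows from Remark~\ref{sat} by bounded convergence.
\end{proof}

Because the theorem holds for every field, it also says something about
characteristic zero.

\begin{corollary}\label{real}
Let $k\ge3$, and let $A$ be uniform among the $n\times n$ 0--1 matrices with row
sums $k$ and column sums at least $2$. The probability that $A$ is invertible over
$\mathbb R$ tends to $(1-\rho^2)^{1/4}$.
\end{corollary}

\begin{proof}
Take a prime $q$ not dividing $2k$, and all coefficients equal to $1$. Then
$\e=0$, and a ring is singular exactly when it has an even number of columns. So
$e^{-\mu}=(1-\rho^2)^{1/4}$. Such a ring also supports a real kernel vector with
alternating signs. By the Poisson limits in the proof of Lemma~\ref{light}, the
upper limit of the probability is at most $e^{-\mu}$.

By Theorem~\ref{main}, $A$ is invertible modulo $q$ with probability tending to
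$e^{-\mu}\prod_{i\ge1}(1-q^{-i})$. Letting $q\to\infty$ gives the matching lower
bound.
\end{proof}

\section{The unconstrained process}\label{unconstrained}

Generate equations on $n$ variables one at a time, using independent free rows and
uniform right-hand sides. The \emph{core} at time $t$ is what remains of the first
$t$ equations after repeatedly deleting a variable that occurs at most once,
together with its equation if it has one. This peeling does not affect
satisfiability.

Let the core have $M_t$ equations and $N_t$ variables, and put
$\Delta_t=M_t-N_t$. Define
\[
 \tau=\min\{t\colon\text{the first $t$ equations are unsatisfiable}\},\qquad
 \tau_r=\max\{t\colon\Delta_t\le r\}.
\]
The times $\tau_r$ depend only on the underlying hypergraph, and not on the field,
the coefficients or the right-hand sides.

\begin{theorem}\label{process}
Let $k\ge3$. As $n\to\infty$, the difference $\tau-\tau_0$ is bounded in
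probability, and $\pr(\Delta_\tau>r)\to\sigma(r)$ for every integer $r$.
\end{theorem}

\begin{proof}
Peeling removes at least as many variables as equations. So $\Delta_t\ge t-n$. The
core at time $t$ is obtained from the next core by deleting equation $t+1$, if
present, and peeling. So also $\Delta_{t+1}\le\Delta_t+1$.

By Molloy's theorem on cores \cite[Theorem~1]{Mol}, applied as in
\cite[Section~7]{PS} at a density slightly below the satisfiability threshold,
there are $c_0,\beta>0$ such that a.a.s.\ $N_t\ge\beta n$ and
$\Delta_t\le-\beta n$ at $t=\lfloor c_0n\rfloor$. (Repeated hyperedges a.a.s.\ do
not occur among the first $O(n)$.) Cores grow with time. Hence for fixed $r$,
a.a.s.\ $\tau_r$ exists and
\[
 \tau_r\le n+r,\qquad\Delta_{\tau_r}=r,\qquad N_{\tau_r}\ge\beta n .
\]

We first identify the law of the core at time $\tau_r$. Suppose that the core at
time $t$ has equation set $I$ and variable set $X$. Replace its pattern by any
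other simple pattern on $I$ and $X$ with all degrees at least $2$. At any time
$t'\ge t$, peeling never removes a variable of $X$, and it depends only on the
degrees of the other variables. So the replacement changes neither the equation
set nor the variable set of the core at any time $t'\ge t$.

The event $\tau_r=t$ is determined by $(\Delta_{t'})_{t'\ge t}$. Therefore, given
$\tau_r$, $I$ and $X$, the core at time $\tau_r$ is a constrained instance with
$|X|+r$ equations. Theorem~\ref{main} gives
\begin{equation}\label{stopped}
 \pr(\tau>\tau_r)\to\sigma(r).
\end{equation}

Next we compare $\tau_r$ with $\tau_{r-1}$. Permuting the first $t$ equations does
not alter $(\Delta_{t'})_{t'\ge t}$. So given $\tau_r$ and $|I|$, the set $I$ is a
uniformly random subset of $[\tau_r]$ of that size, and its density is bounded
below. With $t^*=\max I$, it follows that $\tau_r-t^*$ is bounded in probability.
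The core does not change during $[t^*,\tau_r]$.

Delete equation $t^*$ from this core, and explore outwards from it through
variables of degree $2$. By (C3) and the symmetry of the rows, the equations
reached are approximated by a branching process of mean $\rho<1$. So a.a.s.\ these
equations, together with all their variables, form a tree. Peeling then removes
exactly these equations and their variables of degree $2$. Counting $t^*$ itself,
it removes one more equation than it does variables. Thus a.a.s.\
$\Delta_{t^*-1}=r-1$, and so $\tau_{r-1}=t^*-1$.

We have shown that $\tau_r-\tau_{r-1}$ is bounded in probability, and that a.a.s.\
$\Delta_t=r$ throughout $(\tau_{r-1},\tau_r]$. By \eqref{stopped}, $\tau$ lies in
this interval with probability tending to $\sigma(r-1)-\sigma(r)$. The definition
of $\sigma$ shows that $\sigma(r)\to1$ as $r\to-\infty$ and $\sigma(r)\to0$ as
$r\to\infty$. So these limiting probabilities sum to $1$, and both assertions
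follow.
\end{proof}

\end{document}
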